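\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{On the kinetic equation of finite temperature Bose gases:\\
the sharp infrared condition and the relaxation to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermal cloud of a condensed Bose gas is modeled by a quantum Boltzmann equation with two collision operators, $C_{12}$ and $C_{22}$, and the Bogoliubov dispersion law. Soffer and Tran obtained global radial solutions of the spatially homogeneous equation for data with at least seven energy moments, after deleting from $C_{22}$ every collision that involves a small momentum. We replace this cut-off by a factor $\min\{1,|p|/p_0\}^a$ for each colliding excitation, and prove that the equation is globally solvable in the strong sense if and only if $a\ge 5/4$. For $a\ge5/4$, which includes the original cut-off, existence and uniqueness need no moment above the energy, and all higher moments are created and stay bounded uniformly in time. Moreover, every solution relaxes to the Bose--Einstein distribution with the same energy, with relative entropy $O(t^{-1+\ep})$. For $a<5/4$, which includes the untruncated kernel, no datum of given mass and sufficiently small energy has a global strong solution.
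\end{abstract}

{\bf Keywords:} Quantum Boltzmann equation; Bose--Einstein condensate; Bogoliubov dispersion law; entropy production; finite time breakdown.

\section{Introduction}

Below the transition temperature, a dilute Bose gas consists of a condensate and a cloud of excitations. The kinetic theory of the cloud goes back to Kirkpatrick and Dorfman \cite{KD} and Eckern \cite{E}, and was developed for trapped gases by Zaremba, Nikuni and Griffin \cite{ZNG}. It contains two kinds of collisions: an excitation may split into two, or two may merge, through the condensate ($C_{12}$), and two excitations may scatter off each other ($C_{22}$). The Cauchy problem with both operators was studied by Soffer and Tran \cite{ST}, for a spatially homogeneous cloud and a constant condensate density $n_c$. This is the setting of the present paper.

\bigskip
{\bf The model}
\bigskip

We use units in which the atomic mass and $gn_c$ equal $1$, where $g$ is the coupling constant. The Bogoliubov dispersion law and the coefficients $u_p,v_p>0$ are given by
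\[
\cE_p=\sqrt{|p|^2+|p|^4/4},\qquad u_p^2=\frac{|p|^2/2+1+\cE_p}{2\cE_p},\qquad u_p^2-v_p^2=1 .
\]
An index $i$ denotes evaluation at $p_i$. The density $f(t,p)\ge0$, $p\in\RR^3$, solves
\begin{equation}\label{QB}
\partial_tf=Q[f]:=C_{12}[f]+C_{22}[f],\qquad f(0,p)=f_0(|p|),
\end{equation}
where, with constants $\lambda_1,\lambda_2>0$,
\begin{align*}
C_{12}[f](p_1)&=\lambda_1\iint\big[\mathcal R(p_1,p_2,p_3)-2\mathcal R(p_2,p_1,p_3)\big]dp_2dp_3,\\
\mathcal R(p_1,p_2,p_3)&=K^{12}\,\delta(p_1-p_2-p_3)\,\delta(\cE_1-\cE_2-\cE_3)\,[f_2f_3-f_1(1+f_2+f_3)],\\
C_{22}[f](p_1)&=\lambda_2\iiint K^{22}\,\delta(p_1+p_2-p_3-p_4)\,\delta(\cE_1+\cE_2-\cE_3-\cE_4)\\
&\qquad\qquad\times[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)]\,dp_2dp_3dp_4 .
\end{align*}
The kernels are built from the scattering amplitudes
\begin{align*}
A^{12}&=(u_3-v_3)(u_1u_2+v_1v_2)+(u_2-v_2)(u_1u_3+v_1v_3)-(u_1-v_1)(u_2v_3+v_2u_3),\\
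A^{22}&=u_1u_2u_3u_4+v_1v_2v_3v_4+(u_1v_2+v_1u_2)(u_3v_4+v_3u_4).
\end{align*}
We always take $K^{12}=|A^{12}|^2$. The function $|A^{22}|^2$ behaves like $(|p_1||p_2||p_3||p_4|)^{-1}$ near the origin. For this reason it is replaced by zero in \cite{ST} as soon as one momentum is smaller than a fixed $p_0>0$, and the problem without this cut-off is left open there. To measure how much of the cut-off is needed, we consider the family
\begin{equation}\label{K22}
K^{22}=|A^{22}|^2\chi_1\chi_2\chi_3\chi_4,\qquad \chi(p)=\min\{1,|p|/p_0\}^a,\qquad 0\le a\le\infty .
\end{equation}
The value $a=0$ gives the untruncated kernel. The value $a=\infty$, for which $\chi=\mathbf 1_{\{|p|\ge p_0\}}$, gives the kernel of \cite{ST}.

We write $m_s[f]=\int f\,\cE_p^s\,dp$, and call $N=m_0$ the mass and $E=m_1$ the energy. The operator $C_{12}$ does not conserve the mass.

\begin{definition}\label{Def}
A strong solution of \eqref{QB} on $[0,T]$ is a nonnegative radial function $f\in C([0,T],L^1(\RR^3))$ with finite and constant energy, such that the contribution to $Q[f]$ of each monomial in the square brackets above belongs to $L^1([0,T]\times\RR^3)$, and $f(t)=f_0+\int_0^tQ[f(\tau)]d\tau$ for $t\le T$. It is global if this holds for all $T$.
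\end{definition}

The integrability condition says that the gain and loss terms are separately finite. It holds automatically when $a\ge3/2$, by Proposition \ref{Prop:Bounds}.

Let us describe what is known. For $a=\infty$, \cite[Theorem 1.1]{ST} gives a unique radial solution on any interval $[0,T]$, under a bound on $m_{n^*}[f_0]$ for some $n^*\ge7$. Its bounds on the mass and the moments grow with $T$, and the long time behavior is not determined.

At very low temperature one keeps only $C_{12}$. Existence results and moment estimates are then due to Arkeryd and Nouri \cite{AN} and to Alonso, Gamba and Tran \cite{AGT}, and lower bounds to Nguyen and Tran \cite{NT}. Convergence to equilibrium has been studied for linearized equations \cite{ET,Es} and for discrete models \cite{CT}. We know of no such result for large solutions of \eqref{QB}.

Without the condensate one has the Boltzmann--Nordheim equation, with quadratic dispersion. Its solutions can blow up and condense in finite time, as shown by Escobedo and Vel\'azquez \cite{EV} and Lu \cite{Lu13}. Rates of convergence, and cross sections that vanish at small momentum transfer, are treated in \cite{CL19,Cai,CL25,LL1}.

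For wave kinetic equations, Staffilani and Tran studied condensation with general dispersion laws \cite{StT1}, as well as condensate growth and energy cascades in models with both three and four wave interactions \cite{StT2,StT3}. The result closest to our threshold is due to Luo and Liu \cite{LL2}. For the purely cubic four wave equation with $\omega=|p|^2$ and kernel $(\omega_1\omega_2\omega_3\omega_4)^\beta$, $0<\beta\le3/4$, they construct measure solutions and show that these can condense exactly when $\beta<1/4$. Since $K^{22}$ is comparable to $(\cE_1\cE_2\cE_3\cE_4)^{a-1}$ near the origin, $a=5/4$ is the analogous exponent. Their theorem does not cover \eqref{QB}, where the dispersion law is linear at the origin, the kernel is not homogeneous, and linear and quadratic terms are present.

For $a\ge5/4$ and $s\ge0$, let $\LL_s$ be the space of radial functions with finite norm
\begin{equation}\label{Space}
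\|f\|_s=\int_{\RR^3}|f|\,(w+\cE_p^s)\,dp,\qquad w=\min\{1,\cE_p\}^{-\sigma},\quad \sigma=\max\{0,3-2a\}\in[0,\tfrac12].
\end{equation}
If $a\ge3/2$, then $w=1$ and $\LL_1$ is just the space of finite mass and energy. Our main results are the following three theorems.

\begin{theorem}\label{Th:Exist}
Let $5/4\le a\le\infty$ and $0\le f_0\in\LL_1$. Then \eqref{QB} has a unique global strong solution. It belongs to $C([0,\infty),\LL_1)\cap C^1((0,\infty),\LL_s)$ for all $s$, and $f_0\mapsto f$ is continuous from the nonnegative cone of $\LL_1$ to $C([0,T],\LL_1)$ for all $T$. For $s\ge3$ and all $t>0$,
\begin{equation}\label{Moments}
m_s[f(t)]\le C_s\big(1+t^{-2(s-1)}\big),\qquad m_s[f(t)]\le\max\{m_s[f_0],C_s\},
\end{equation}
where $C_s$ depends on $f_0$ only through an upper bound on its energy.
\end{theorem}

The entropy is $\cS[f]=\int\mathfrak s(f)dp$, with $\mathfrak s(f)=(1+f)\log(1+f)-f\log f$.

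\begin{theorem}\label{Th:Relax}
In Theorem \ref{Th:Exist}, suppose $f_0\neq0$, and let $f_\infty=(e^{\beta_\infty\cE_p}-1)^{-1}$ have the same energy as $f_0$. For every $\ep>0$ there is $C$, depending on $f_0$ and $\ep$, such that for $t\ge1$
\[
0\le\cS[f_\infty]-\cS[f(t)]\le Ct^{-1+\ep},\qquad \int|f(t)-f_\infty|\,\cE_p\,dp\le Ct^{-1/2+\ep},\qquad N(t)\le Ct^\ep .
\]
If $2<a\le\infty$, then moreover $f(t)\to f_\infty$ in $L^1(\RR^3)$, so that the mass is bounded and converges.
\end{theorem}

\begin{theorem}\label{Th:Break}
Let $0\le a<5/4$ and $N_0>0$. There are $E_*,C>0$ with the following property. If $f_0\ge0$ is radial, with mass $N_0$ and energy $E\le E_*$, and \eqref{QB} has a strong solution on $[0,T]$, then
\[
T\le C\,E^{5(5-4a)/8}.
\]
In particular, there are data in $C_c^\infty(\RR^3\setminus\{0\})$, of arbitrarily small mass and energy, with no global strong solution.
\end{theorem}

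\begin{remark}
The case $a=\infty$ of Theorem \ref{Th:Exist} contains \cite[Theorem 1.1]{ST}. Indeed, if $f_0\in\LL_s$, $s\ge3$, then \eqref{Moments} and interpolation give continuity at $t=0$ in $\LL_{s'}$ for $s'<s$. We use no estimate from \cite{ST}. In particular, Lemma \ref{Lem:k} shows that $C_{12}$ damps $m_s$ at the order $m_{s+1/2}$, rather than the order $m_{s+1}$ stated in \cite[Proposition 2.2]{ST}. We therefore have to use the sign of the terms of order $m_{s+1/2}$ in $C_{22}$.
\end{remark}

\begin{remark}
Theorem \ref{Th:Break} needs some condition on the datum, since the Bose--Einstein distributions are global strong solutions for every $a$. It does not assert that a solution exists for a shorter time, and it does not exclude weaker solutions that send mass into $p=0$. For $5/4\le a\le2$, we do not know whether the mass stays bounded.
\end{remark}

\begin{remark}
The symmetrization of the cubic terms and its use with convex test functions come from \cite{Lu13,EV}. Moments of negative order were used to exclude condensation in \cite{Cai}. The moment and uniqueness arguments adapt those for the classical Boltzmann equation \cite{W,MW}. A weighted sum of squares of dyadic masses, like our \eqref{P}, is controlled in \cite{LL1} through logarithms of truncated masses. Here it is controlled through a weighted integral of $\log(1+f)$, in Lemma \ref{Lem:Log}. That lemma and the entropy production estimate of Proposition \ref{Prop:Coercive} are the main new ingredients.
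\end{remark}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{Sec:QB} proves Theorem \ref{Th:Exist}.
\begin{itemize}
\item Section \ref{Sec:Basic}, valid for all $a$, contains the radial formulation, the estimates on the kernels and the equation for the mass.
\item Section \ref{Sec:Lip} gives continuity estimates for the collision operators.
\item Section \ref{Sec:Mom} bounds the moments. The threshold $5/4$ appears there.
\item Section \ref{Sec:Exist} constructs the solution and proves its uniqueness.
\end{itemize}
\item Section \ref{Sec:Relax} proves Theorem \ref{Th:Relax} from the entropy production of $C_{12}$.
\item Section \ref{Sec:Break} proves Theorem \ref{Th:Break}.
\end{itemize}

\section{The quantum Boltzmann equation}\label{Sec:QB}

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. Constants may always depend on $a,p_0,\lambda_1,\lambda_2$ and on the order of the moment considered.

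\subsection{Radial formulation, collision kernels and mass}\label{Sec:Basic}

We regard radial functions as functions of $x=\cE_p\in(0,\infty)$, and write $f_x=f(x)$, $\hat x=\min\{x,1\}$ and $\langle x\rangle=\sqrt{1+x^2}$. The function $r(x)=|p|$ is increasing and concave, $r\le x$, and $r^2/2+1=\langle x\rangle$. Hence
\[
\theta:=rr'=\frac{x}{\langle x\rangle},\qquad \int_{\RR^3}f\,dp=\int_0^\infty f\rho\,dx,\qquad \rho=4\pi r\theta\asymp r\hat x\asymp\hat x^2\langle x\rangle^{1/2}.
\]
The factor $\chi$ is nondecreasing, equals $1$ for large $x$, and satisfies $\chi_x\chi_{2x}\lesssim\chi_x^2$. Also $\chi\lesssim\hat x^{a'}$ for every finite $a'\in[0,a]$. If $a<\infty$, then $\chi\asymp\hat x^a$ and $x^{-a}\chi$ is nonincreasing.

\subsubsection{The weak formulation}

Put $Q_{12}=\rho C_{12}[f]$ and $Q_{22}=\rho C_{22}[f]$. With $K^{12}$ evaluated at the energies $(x+y,x,y)$, define
\[
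k(x,y)=8\pi^2\lambda_1K^{12}\theta_x\theta_y\theta_{x+y},\qquad
b(x_1,x_2;x_3,x_4)=32\pi^3\lambda_2\,r(\min_ix_i)\,K^{22}\theta_1\theta_2\theta_3\theta_4 .
\]
Here and below $x_1+x_2=x_3+x_4$, and $b=0$ unless all $x_i>0$. The kernel $k$ is symmetric, and $b$ is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. For $x<y<z$ and $h=y-x$, set
\begin{gather*}
b_0=b(x,y;z,x+y-z),\qquad b_-=b(x,z;y,z-h),\qquad b_+=b(y,z;x,z+h),\\
\Gamma_0=\vp_z+\vp_{x+y-z}-\vp_x-\vp_y,\qquad \Gamma_1=\vp_x+\vp_z-\vp_y-\vp_{z-h},\qquad \Gamma_2=\vp_{z+h}+\vp_{z-h}-2\vp_z,
\end{gather*}
with $\Gamma_0=0$ if $z\ge x+y$. The three $\Gamma_i$ are nonnegative if $\vp$ is convex.

\begin{lemma}\label{Lem:Weak}
For radial $f$,
\begin{align}
Q_{12}(x)&=\int_0^xk(y,x-y)[f_yf_{x-y}-f_x(1+2f_y)]dy\notag\\
&\qquad+2\int_0^\infty k(x,y)[f_{x+y}(1+f_x+f_y)-f_xf_y]dy,\label{Q12}\\
Q_{22}(x_1)&=\iint b\,[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)]dx_2dx_3.\label{Q22}
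\end{align}
Whenever the individual terms are integrable against $\vp$,
\begin{align}
\int Q_{12}\vp\,dx&=\iint k\,[f_xf_y-f_{x+y}(1+f_x+f_y)][\vp_{x+y}-\vp_x-\vp_y]dxdy,\label{W12}\\
\int Q_{22}\vp\,dx&=\frac12\iiint bf_1f_2[\vp_3+\vp_4-\vp_1-\vp_2]+2\iiint_{x<y<z}G_\vp\,f_xf_yf_z,\label{W22}
\end{align}
where $G_\vp=b_0\Gamma_0+(b_+-b_-)\Gamma_1+b_+\Gamma_2$.
\end{lemma}

\begin{proof}
The integral of $\delta(P-p_1-p_2)$ over the directions of $p_1,p_2$ equals $2\pi/(r_1r_2|P|)$ for $|P|\in[|r_1-r_2|,r_1+r_2]$, and vanishes otherwise. Since $r$ is increasing and subadditive, $r_x,r_y,r_{x+y}$ are the sides of a triangle. So the integral of the momentum delta in $C_{12}$ over all three directions is $8\pi^2/(r_1r_2r_3)$.

For $C_{22}$, the integral over all four directions is $16\pi^3/(r_1r_2r_3r_4)$ times the length of
\[
[|r_1-r_2|,r_1+r_2]\cap[|r_3-r_4|,r_3+r_4].
\]
By symmetry assume $x_1\le x_3\le x_4\le x_2$. As $r$ is increasing and concave, the first interval lies in the second, and the length is $2r_1$. With $r^2dr=r\theta\,dx$, this gives \eqref{Q12} and \eqref{Q22}.

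The symmetries of the kernels give \eqref{W12} and the quadratic term of \eqref{W22}. They turn the cubic term into $\iiint bf_1f_2f_3[\vp_3+\vp_4-\vp_1-\vp_2]$. Order $x_1,x_2,x_3$ as $x<y<z$. The cases $x_3=z,y,x$ occur twice each, and contribute $b_0\Gamma_0$, $-b_-\Gamma_1$ and $b_+(\Gamma_1+\Gamma_2)$.
\end{proof}

For a strong solution, $\frac d{dt}\int\vp f\rho\,dx$ is the sum of \eqref{W12} and \eqref{W22} for every bounded $\vp$. Since the energy is constant, the same is true if $\vp-cx$ is bounded for some constant $c$.

\subsubsection{Estimates on the kernels}

\begin{lemma}\label{Lem:k}
With $z=x+y$, we have $k(x,y)\asymp\hat x^2\hat y^2\hat z^2$. Moreover, $k$ is nondecreasing in each variable.
\end{lemma}

\begin{proof}
The function $S=(u-v)^2=(u+v)^{-2}=x/(1+\langle x\rangle)\asymp\hat x$ satisfies $x=2S/(1-S^2)$, so it is increasing and concave. Let $\Delta=S_x+S_y-S_z\ge0$ and $\Pi=S_xS_yS_z$. Substituting $u,v=(S^{-1/2}\pm S^{1/2})/2$ gives
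\[
K^{12}=\frac{(\Delta+3\Pi)^2}{4\Pi}.
\]
We claim that $\Delta\le3\Pi$. With $\varpi=S_xS_y$, the relation $z=x+y$ reads
\[
\Psi(S_x+S_y)=S_z(1+\varpi)^2,\qquad \Psi(\tau):=\tau(1-\varpi)(1-S_z^2)+S_z\tau^2 .
\]
The function $\Psi$ is increasing for $\tau\ge0$. Since $S_z^2\ge\varpi$,
\[
\Psi\big(S_z(1+3\varpi)\big)=S_z(1+3\varpi)(1-\varpi+4\varpi S_z^2)\ge S_z(1+\varpi)^2 .
\]
This proves the claim, and hence $K^{12}\asymp\Pi$. By concavity $\partial_y\Delta\ge0$, so
\[
\partial_y\log K^{12}\ge\Big(\frac{6\Pi}{\Delta+3\Pi}-1\Big)\partial_y\log\Pi\ge0 .
\]
Both assertions follow, because $\theta\asymp\hat x$ is increasing.
\end{proof}

\begin{lemma}\label{Lem:b}
We have $b\asymp r(\min x_i)\chi_1\chi_2\chi_3\chi_4$. For $x<y<z$ and $\bar b=r_x\chi_x\chi_y\chi_z^2$,
\begin{equation}\label{bpm}
b_0+b_-\lesssim b_+\asymp\bar b,\qquad |b_+-b_-|\lesssim\bar b\,\frac{\hat y}{\hat z},\qquad b_+-b_-\ge-C\,\bar b\,\hat y\hat z .
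\end{equation}
\end{lemma}

\begin{proof}
The functions $\sqrt\theta\,u$ and $\sqrt\theta\,v$ are the cosine and the sine of $\frac\pi4-\frac12\arctan x$. They are smooth on $\RR$ with bounded derivatives, and $x\mapsto-x$ exchanges them. The polynomial $A^{22}$ is invariant under $u\leftrightarrow v$. Thus $B=32\pi^3\lambda_2|A^{22}|^2\prod\theta_i$ extends to an even smooth function on $\RR^4$ with bounded derivatives. For $x_i>0$ it follows that
\[
B\asymp1,\qquad|\nabla B|\lesssim\min\{1,\max x_i\},
\]
the lower bound coming from $\sqrt\theta\,u\ge2^{-1/2}$. This proves the estimate on $b$ and the first part of \eqref{bpm}. Next, with $B_\pm$ the values of $B$ that occur in $b_\pm$,
\[
b_+-b_-=r_x\chi_x\chi_y\chi_z\big[(\chi_{z+h}-\chi_{z-h})B_++\chi_{z-h}(B_+-B_-)\big],\qquad|B_+-B_-|\lesssim\hat y\hat z .
\]
The third part follows because $\chi$ is nondecreasing. If $a<\infty$ and $h\le z/2$, then $\chi_{z+h}-\chi_{z-h}\lesssim\chi_zh/z\le\chi_z\hat y/\hat z$, which gives the second part. If $a=\infty$ or $h>z/2$, then $\hat y\gtrsim\hat z$ wherever $\bar b\ne0$, and the second part follows from the first.
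\end{proof}

\subsubsection{The equation for the mass}

\begin{proposition}\label{Prop:Mass}
A strong solution satisfies $\int|Q_{12}|dx\lesssim E(1+N)$ and
\begin{equation}\label{Mass}
N'=\int Q_{12}\,dx=\int\nu_zf_z\,dz-2\iint_{x<z}k^*(x,z)f_xf_z\,dxdz\le CE,
\end{equation}
where $0\le\nu_z\lesssim z\hat z^6$ and $0\le k^*(x,z)\lesssim\hat x^2\hat z^2$.
\end{proposition}

\begin{proof}
Take $\vp=1$ in Lemma \ref{Lem:Weak}, and set $\nu_z=\int_0^zk(x,z-x)dx$ and $k^*(x,z)=k(x,z)-k(x,z-x)$. Their bounds follow from Lemma \ref{Lem:k}. For $\int|Q_{12}|dx$, use $k\lesssim\hat x^2\hat y^2(x+y)$ with the monomial $f_xf_y$, and $k\lesssim\hat x^2\hat z^2z$ with the monomial $f_xf_z$, $z=x+y$.
\end{proof}

\subsection{Continuity estimates for the collision operators}\label{Sec:Lip}

From here to the end of Section \ref{Sec:Relax} we assume $a\ge5/4$. Put $a_0=\min\{a,3/2\}$, so that $w=\hat x^{2a_0-3}$.

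Split $Q=Q^b+Q^u$, where $Q^u$ is the linear part of $C_{12}$ plus the quadratic part of $C_{22}$. For $\Lambda\ge1$, let $Q^u_\Lambda$ be obtained from $Q^u$ by keeping only the collisions of total energy at most $\Lambda$. Set $Q_\Lambda=Q^b+Q^u_\Lambda$ and $Q_\infty=Q$.

\begin{proposition}\label{Prop:Bounds}
Let $s\ge0$. Each monomial of $Q^b$ defines a bounded multilinear map on $\LL_s$. Each monomial of $Q^u_\Lambda$ defines a bounded multilinear map from $\LL_{s+1/2}$ to $\LL_s$, uniformly in $\Lambda\le\infty$, and from $\LL_s$ to $\LL_s$ if $\Lambda<\infty$. For $f\ge0$ and $\Lambda<\Lambda'\le\infty$,
\begin{equation}\label{Trunc}
Q_\Lambda[f]\ge-C_\Lambda(1+\|f\|_0)^2f,\qquad \|Q_{\Lambda'}[f]-Q_\Lambda[f]\|_1\lesssim\Lambda^{-1}(1+\|f\|_3)^2 .
\end{equation}
\end{proposition}

\begin{proof}
We must bound each kernel multiplied by the sum of $w+x^s$ over the energies in the collision. For the cubic and the quadratic terms of $C_{22}$, with $x<y<z$ and $y<z$ respectively, Lemma \ref{Lem:b} gives
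\begin{gather}
\bar b\lesssim\rho_x\,\hat x^{a_0-1}\hat y^{a_0}\hat z^{2a_0}\lesssim\rho_x\,\rho_yw_y\,\rho_z,\label{Cubic}\\
\int b(y,z;x_3,x_4)dx_3\lesssim r_y\chi_y\,z\chi_z^3\lesssim\rho_y\,z\hat z^2\lesssim\rho_y\rho_zz^{1/2}.\label{Quad}
\end{gather}
The function $rw$ is comparable to an increasing function. Hence inserting $\sum_iw(x_i)$ multiplies these bounds by at most $Cw_x$ and $Cw_y$ respectively. Inserting $\sum_ix_i^s$ multiplies them by at most $Cz^s$.

For $C_{12}$, with $z=x+y$, use $k\lesssim\rho_x\rho_y$ for the monomial $f_xf_y$, and $kw_y\lesssim\rho_x\rho_z$ for $f_xf_z$. For the linear term, use $\int_0^zk\,(w_x+w_y)dx\lesssim z\hat z^2\lesssim\rho_zz^{1/2}$. This proves the mapping properties.

The same kernel bounds without the weights give the first part of \eqref{Trunc}. Here we note that $w_y\le w_x$, so the factor $w_y$ in \eqref{Cubic} can always be assigned to a variable of integration. The second part holds because $z\ge\Lambda/2$ in every collision that has been removed.
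\end{proof}

\begin{proposition}\label{Prop:Lip}
Let $0\le f,g\in\LL_{3/2}$ with $\|f\|_1,\|g\|_1\le M$, and let $d=f-g$. Uniformly in $\Lambda\le\infty$, we have $\|Q_\Lambda[f]-Q_\Lambda[g]\|_0\le C_M\|d\|_1$ and
\[
\int\big(Q_\Lambda[f]-Q_\Lambda[g]\big)\,\mathrm{sign}(d)\,(w+\cE_p)\,dp\le C_M\big(\|d\|_1+m_{3/2}[f+g]\,\|d\|_0\big).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{Prop:Bounds}, it remains only to test the difference of the $Q^u_\Lambda$ with $\vp=x\,\mathrm{sign}(d)$. The linear term is nonpositive, since $d_{x+y}(\vp_x+\vp_y-\vp_{x+y})\le0$. By symmetry and \eqref{Quad}, the quadratic term equals
\begin{align*}
\frac12\iiint_{x_1+x_2\le\Lambda}b\,d_1(f+g)_2[\vp_3+\vp_4-\vp_1-\vp_2]&\le\iiint b\,|d_1|(f+g)_2\,x_2\\
&\lesssim m_{1/2}[|d|]\,m_1[f+g]+m_0[|d|]\,m_{3/2}[f+g].\qedhere
\end{align*}
\end{proof}

\subsection{Moment estimates of the solution to the kinetic equation}\label{Sec:Mom}

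\subsubsection{The moment of negative order}

\begin{proposition}\label{Prop:Neg}
A strong solution on $[0,T]$ with $f_0\in\LL_1$ satisfies $\|f(t)\|_0\le C$ on $[0,T]$, where $C$ depends only on $T$ and on an upper bound for $\|f_0\|_1$.
\end{proposition}

\begin{proof}
Take $\vp=\min\{w,\ell\}$ with $\ell\ge1$. Then $1\le\vp\le w$, $\vp$ is nonincreasing, and $\hat x^\sigma\vp$ is nondecreasing. In particular $r\vp$ is comparable to an increasing function, uniformly in $\ell$. As in Proposition \ref{Prop:Bounds}, the terms of degree at most two contribute at most $CE+C(N+E)\int\vp f\rho$ to $\frac d{dt}\int\vp f\rho$.

We claim that $G_\vp\le C\bar b\,\vp_x\hat y/\hat z$. If $z\le2y$, this follows from $|G_\vp|\lesssim\bar b\vp_x$. If $z>2y$, then $b_0=0$, $|\Gamma_1|\le2\vp_x$, and $\Gamma_2\le\vp_{z-h}-\vp_z\lesssim\vp_zh/z$, so the claim follows from \eqref{bpm}. By \eqref{Cubic},
\[
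G_\vp\le C\rho_x\vp_x\,\hat y^{2a_0}\hat z^{2a_0-1}\le C\rho_x\vp_x\,\hat y^2\hat z^{4a_0-3}\le C\rho_x\vp_x\,\rho_y\rho_z .
\]
The last step is the condition $a_0\ge5/4$. The cubic term is therefore at most $CN^2\int\vp f\rho$. We conclude by \eqref{Mass}, Gronwall's inequality and the limit $\ell\to\infty$.
\end{proof}

\subsubsection{Uniform in time moment estimates}

\begin{proposition}\label{Prop:Mom}
Every strong solution satisfies \eqref{Moments}.
\end{proposition}

\begin{proof}
Fix $s\ge3$ and $R\ge1$, and write $z_R=\min\{z,R\}$. Let $\vp(z)=s\int_0^zx_R^{s-1}dx$, which is an admissible test function. Put
\[
V=\int z\hat z^2z_R^sf\,dz,\qquad U=\int z\hat z^2(1+z_R^{s-1})f\,dz,\qquad n_0=\int_0^1r\chi f\,dx\lesssim N .
\]
For every $\ep>0$ we have $U\le\ep V+C_\ep E$. The function
\[
\Phi(x,y)=\vp_{x+y}-\vp_x-\vp_y=\int_0^x\!\!\int_0^y\vp''(\xi+\xi')\,d\xi' d\xi\ge0
\]
satisfies $\Phi(y,z)\lesssim yz_R^{s-1}$ for $y\le z$, and $\Phi(x,y)\gtrsim z_R^s$ for $x,y\ge z/3$.

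{\bf Step 1: Estimating $C_{12}$.} In \eqref{W12}, drop the negative quadratic terms. By Lemma \ref{Lem:k}, the term $f_xf_y$ gives at most $CEU$. In the linear term keep only $z=x+y\ge1$ and $x,y\ge z/3$, where $k\gtrsim1$. Thus $\int Q_{12}\vp\le CEU+CE-cV$.

{\bf Step 2: Estimating the quadratic part of $C_{22}$.} Let $y<z$ be the energies $x_1,x_2$ in increasing order. The bracket in \eqref{W22} equals $\Phi(y,z)-\Phi(x_3,x_4)$. By \eqref{Quad}, the first term gives at most $CEU$. Fix $z_0\ge3$ with $\chi(z_0/3)=1$. In the second term keep only $y\le1$, $z\ge z_0$ and $x_3\in[z/3,2z/3]$, where $b\gtrsim r_y\chi_y$. It gives at most $n_0(CE-cV)$.

{\bf Step 3: Estimating the cubic part of $C_{22}$.} The bounds on $\vp'$ and $\vp''$ give
\[
\Gamma_0+\Gamma_2\lesssim\min\{yz_R^{s-1},y^2z_R^{s-2}\},\qquad\Gamma_1\lesssim yz_R^{s-1}.
\]
By \eqref{bpm}, $\chi\lesssim\hat x$ and $s\ge3$,
\[
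|G_\vp|\lesssim\bar b\,y\hat y\,z_R^{s-2}(1+z_R)\lesssim r_x\chi_x\cdot y\hat y^2\cdot z\hat z^2(1+z_R^{s-1}).
\]
So the cubic term is at most $C(n_0+E)EU$. It contains $n_0$ only to the first power, as does the damping found in Step 2. Adding the three steps,
\begin{equation}\label{MomIneq}
\frac d{dt}\int\vp f\rho\,dx\le(1+n_0)(C-cV),
\end{equation}
where $c,C>0$ depend only on $s$ and on an upper bound for $E$.

{\bf Step 4: Conclusion.} On $[0,T]$, $n_0$ is bounded by \eqref{Mass}. Suppose $m_l(t_0)<\infty$ with $1\le l\le s$. We have $\vp\lesssim R^{s-l}x^l$ and $V\gtrsim R^{s+1/2}\int_R^{2R}f\rho$. Integrating \eqref{MomIneq} therefore gives
\[
\int_{t_0}^T\!\!\int_R^{2R}f\rho\,dxdt=O(R^{-l-1/2}).
\]
Summing over dyadic $R$ shows that $m_{l+1/4}(t)<\infty$ for almost every $t>t_0$. Starting from $l=1$ and iterating, we find arbitrarily small $t_0>0$ with $m_s(t_0)<\infty$. For any $t_0\ge0$ with this property, the limit $R\to\infty$ in the integrated form of \eqref{MomIneq} gives $m_s(t)\le m_s(t_0)+C_T(t-t_0)$.

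As $s$ is arbitrary, all moments are locally bounded on $(0,T]$, and \eqref{MomIneq} holds there with $R=\infty$. Then $V\ge c\,m_{s+1/2}-CE$, and H\"older's inequality between $m_1$ and $m_{s+1/2}$ yields
\[
m_s'\le(1+n_0)\big(C-c\,m_s^{1+1/(2s-2)}\big).
\]
Hence $m_s'\le-\frac c2m_s^{1+1/(2s-2)}$ whenever $m_s$ exceeds a constant depending only on $s$ and the bound for $E$. Both parts of \eqref{Moments} follow.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Exist}}\label{Sec:Exist}

Fix $T>0$. In this section, constants may depend on $T$ and on an upper bound for the $\LL_1$ norms of the data.

{\bf Step 1: Regularity.} Let $f$ be a strong solution with $f_0\in\LL_1$. By Propositions \ref{Prop:Neg} and \ref{Prop:Bounds}, it is bounded in $\LL_1$ and Lipschitz in time with values in $\LL_0$. By \eqref{Moments}, interpolation and Proposition \ref{Prop:Bounds}, $f\in C^1((0,T],\LL_s)$ for all $s$. Also
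\begin{equation}\label{m32}
m_{3/2}[f(t)]\le E^{3/4}m_3[f(t)]^{1/4}\le C/t .
\end{equation}
Conservation of energy gives $\int x|f(t)-f_0|\rho=2\int x(f_0-f(t))_+\rho$. Hence, for $R\ge1$,
\begin{equation}\label{Cont}
\|f(t)-f_0\|_1\le CRt+2\int_R^\infty xf_0\rho\,dx,
\end{equation}
and $f\in C([0,T],\LL_1)$.

{\bf Step 2: Uniqueness and stability.} Let $f,g$ be two such solutions, $d=f-g$, and $Y(t)=\sup_{[0,t]}\|d\|_1$. Proposition \ref{Prop:Lip} gives $\|d(t)\|_0\le\|d(0)\|_0+CtY(t)$. The factor $t$ compensates the singularity in \eqref{m32}. Thus, for $0<\tau\le t\le T$, the same proposition gives
\[
\frac d{dt}\|d\|_1\le CY(t)+C\tau^{-1}\|d(0)\|_0 .
\]
We apply Gronwall's inequality on $[\tau,T]$ and bound $Y(\tau)$ by \eqref{Cont}:
\begin{equation}\label{Stab}
Y(T)\le C\Big(\tau^{-1}\|f_0-g_0\|_1+R\tau+\int_R^\infty x(f_0+g_0)\rho\,dx\Big).
\end{equation}
Choosing first $R$ large and then $\tau$ small proves uniqueness and continuous dependence.

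{\bf Step 3: Existence.} Suppose first that $f_0\in\LL_3$. For $\Lambda<\infty$, $Q_\Lambda$ is locally Lipschitz on $\LL_3$. By \eqref{Trunc}, the Picard iteration for $\partial_tf+Mf=Q_\Lambda[f]+Mf$, with $M$ large, preserves nonnegativity. We obtain a local solution $f^\Lambda\ge0$, which conserves energy.

The bound $N'\le CE$ and Proposition \ref{Prop:Neg} hold for $f^\Lambda$, because the truncated terms were estimated there in absolute value. Steps 1--3 in the proof of Proposition \ref{Prop:Mom}, with $s=3$, $R=\infty$ and the negative terms dropped, give $m_3'\le C(1+N)(1+m_3)$. So $f^\Lambda$ exists on $[0,T]$ and is bounded in $\LL_3$, uniformly in $\Lambda$.

By \eqref{Trunc}, for $\Lambda'>\Lambda$ the function $f^{\Lambda'}$ solves the equation of $f^\Lambda$ up to an error $O(\Lambda^{-1})$ in $\LL_1$. Proposition \ref{Prop:Lip} and Gronwall's inequality show that $f^\Lambda$ converges in $C([0,T],\LL_1)$. By Proposition \ref{Prop:Bounds}, the limit is a strong solution.

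For general $f_0\in\LL_1$, the solutions with data $f_0\mathbf 1_{\{x\le j\}}$ form a Cauchy sequence in $C([0,T],\LL_1)$, by \eqref{Stab}. Their limit is again a strong solution. Since $T$ is arbitrary, Theorem \ref{Th:Exist} is proved.\qed

\section{Proof of Theorem \ref{Th:Relax}}\label{Sec:Relax}

In this section constants may depend on $f_0$, but not on $t$. We write
\[
F=1+f,\qquad\eta=f/F\in[0,1),\qquad f_\beta=(e^{\beta x}-1)^{-1},\qquad F_\beta=1+f_\beta,\qquad F_\infty=1+f_\infty .
\]
For $\beta>0$, the relative entropy density is
\begin{equation}\label{hbeta}
\mathfrak h_\beta=\beta xf+\log F_\beta-\mathfrak s(f)
=F\Big[\eta\log\frac{\eta}{e^{-\beta x}}+(1-\eta)\log\frac{1-\eta}{1-e^{-\beta x}}\Big]
=\int_{f_\beta}^f\frac{f-\zeta}{\zeta(1+\zeta)}d\zeta\ge0 .
\end{equation}
Let $H=\cS[f_\infty]-\cS[f]$. Since $f$ and $f_\infty$ have the same energy, and \eqref{hbeta} is also nonnegative with $f_\infty$ in place of $f$,
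\begin{equation}\label{Hle}
0\le H=\int\mathfrak h_{\beta_\infty}\rho\,dx\le\int\mathfrak h_\beta\,\rho\,dx\qquad\text{for all }\beta>0 .
\end{equation}
We will use only the following part of the entropy production:
\[
D=\iint k(x,y)\,F_x\,(\eta_x\eta_y-\eta_{x+y})^2\,dxdy .
\]

\subsection{The H-theorem}

\begin{lemma}\label{Lem:H}
For $1\le t_1<t_2$, we have $H(t_2)+\int_{t_1}^{t_2}D\,dt\le H(t_1)$.
\end{lemma}

\begin{proof}
We use a standard regularization (cf.\ \cite{Lu00}). Let $f^\ep=f+\ep e^{-x}$. Then $0\le\mathfrak s'(f^\ep)\le C_\ep(1+x)$, and $\mathfrak s'(f^\ep)$ can be used as a test function for $t\ge1$. By symmetrization, $\frac d{dt}\cS[f^\ep]$ is the sum of the integrals of $(X-Y)\log(X^\ep/Y^\ep)$ against $k$ and against $b/4$. Here
\[
(X,Y)=(f_xf_yF_{x+y},\,F_xF_yf_{x+y})\quad\text{and}\quad(X,Y)=(f_1f_2F_3F_4,\,F_1F_2f_3f_4)
\]
respectively, and $X^\ep\ge X$, $Y^\ep\ge Y$ are formed with $f^\ep$.

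Suppose the integrand is negative, say $X>Y$ and $X^\ep<Y^\ep$. Its absolute value is then at most
\[
X(Y^\ep-X^\ep)/X^\ep\le|(X^\ep-Y^\ep)-(X-Y)| .
\]
The products of top degree cancel in $X-Y$, so the integral of the right side is $O(\ep)$ by Proposition \ref{Prop:Bounds}. Let $\ep\to0$, using Fatou's lemma for the positive parts and dominated convergence for $\cS[f^\ep]$. Finally, discard the term with $b$, and use $(\xi-\xi')\log(\xi/\xi')\ge(\xi-\xi')^2$ for $\xi=\eta_x\eta_y$ and $\xi'=\eta_{x+y}$ in $[0,1]$.
\end{proof}

\subsection{Estimating the entropy production}

The next estimate needs no pointwise bound on $f$ and no bound on the mass.

\begin{proposition}\label{Prop:Coercive}
There are $D_0\in(0,\frac12]$ and $c,C>0$ such that, at each time $t\ge1$ with $D\le D_0$, some $\beta\in[c,C]$ satisfies
\begin{equation}\label{Coercive}
\int_0^\infty\hat x^2F\,(\eta-e^{-\beta x})^2dx\le CD .
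\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: $\eta$ is not small.} By Lemma \ref{Lem:H}, $\cS[f]\ge\cS_1:=\cS[f(1)]>0$. Use $\mathfrak s(f)\le\beta'xf+\log F_{\beta'}$ with $\beta'=\cS_1/(4E)$. It shows that, for a small fixed $\ell>0$, the complement of $I=[2\ell,1/\ell]$ carries entropy at most $\cS_1/2$. On $I$ we use $\mathfrak s(f)\le2\sqrt f=2\sqrt{\eta F}$ and $\int_IF\le C$. The Cauchy--Schwarz inequality gives $\int_I\eta\,dx\ge c$. Also $\|\eta\|_{L^2(\ell,\infty)}\le C$, since $\eta^2\le f$.

{\bf Step 2: A differential equation for an average of $\eta$.} Fix $\psi\in C_c^\infty((\ell,\infty))$ with $\psi\ge\mathbf 1_I$. For $x\ge0$, put
\[
U(x)=\int\psi(y)\eta_{x+y}\,dy,\qquad\omega(x)^2=\int_\ell^\infty(\eta_x\eta_y-\eta_{x+y})^2dy .
\]
By Lemma \ref{Lem:k}, $\int\hat x^2F\omega^2dx\lesssim D$. The function $U$ is smooth, with $U'(x)=-\int\psi'(y)\eta_{x+y}dy$. Both $U$ and $U'$ are bounded in $L^2\cap L^\infty(0,\infty)$, and $U(0)\ge c$. By Cauchy--Schwarz,
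\begin{equation}\label{Ueta}
|U(0)\eta_x-U(x)|+|U'(0)\eta_x-U'(x)|\lesssim\omega(x).
\end{equation}
Define $\beta=-U'(0)/U(0)$. Then $|\beta|\le C$ and $|U'+\beta U|\lesssim\omega$.

If $D_0$ is small, \eqref{Ueta} and Step 1 give $\int_IU\ge c$, so $U(x_0)\ge c$ for some $x_0\in I$. Since
\[
\tfrac12U(x_0)^2=-\int_{x_0}^\infty UU'dx=\beta\int_{x_0}^\infty U^2dx+O(\sqrt D),
\]
we get $\beta\ge c$ after decreasing $D_0$.

{\bf Step 3: Energies above $\ell$.} Duhamel's formula and Young's convolution inequality give $\|U-U(\ell)e^{-\beta(x-\ell)}\|_{L^2(\ell,\infty)}\lesssim\sqrt D$. By \eqref{Ueta}, there is a constant $A$ such that
\[
\eta_x=Ae^{-\beta x}+g(x)\quad\text{for }x>\ell,\qquad\|g\|_{L^2(\ell,\infty)}\lesssim\sqrt D .
\]

{\bf Step 4: All energies.} For every $x\ge0$, $U(x)$ involves only the values of $\eta$ on $(\ell,\infty)$. Therefore the term with $A$ cancels in
\[
Z(x):=U(x)-U(0)e^{-\beta x}=\int\psi(y)\big[g(x+y)-e^{-\beta x}g(y)\big]dy .
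\]
It follows that $\|Z\|_{L^2}+\|Z\|_{L^\infty}+\|Z'\|_{L^\infty}\lesssim\sqrt D$. As $Z(0)=0$, we have $|Z|\lesssim\hat x\sqrt D$, and so
\[
\int\hat x^2FZ^2dx\lesssim D+D\int\hat x^4f\,dx\lesssim D(1+E).
\]
By \eqref{Ueta}, $|\eta-e^{-\beta x}|\lesssim\omega+|Z|$, which proves \eqref{Coercive}.
\end{proof}

\begin{proposition}\label{Prop:HD}
For every $\vartheta\in(0,1/2)$ and $t\ge1$,
\[
H\le C_\vartheta(1+N)^{1/2}D^\vartheta,\qquad N'\le C_\vartheta D^\vartheta .
\]
\end{proposition}

\begin{proof}
Since $H\le\cS[f_\infty]$ and $N'\le CE$, we may assume $D\le D_0$. We may also assume $D>0$, since otherwise $f=f_\infty$ by \eqref{Coercive}. Take $\beta$ from Proposition \ref{Prop:Coercive}, and let $\xi=|\eta-e^{-\beta x}|$, so that $|f-f_\beta|=FF_\beta\xi$.

We use \eqref{Coercive} and Cauchy--Schwarz on $[1,L]$, and $F\xi\le f+f_\beta$ and \eqref{Moments} on $[L,\infty)$. This bounds the integral below by $C_s(L^2\sqrt D+L^{-s})$, for every $s$. Choosing $s$ large and optimizing in $L\ge1$,
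\begin{equation}\label{High}
\int_1^\infty x^{3/2}F\xi\,dx\le C_\vartheta D^\vartheta .
\end{equation}

The square bracket in \eqref{hbeta} is at most $\xi^2/(e^{-\beta x}(1-e^{-\beta x}))$, by $\log\zeta\le\zeta-1$. When $\eta\ge e^{-\beta x}$, it is also at most $\beta x\xi/(1-e^{-\beta x})$, by convexity in $\eta$. Hence $\mathfrak h_\beta\lesssim F\xi^2/x$ for $x\le1$, and $\mathfrak h_\beta\lesssim xF\xi$ for $x\ge1$. On $(0,\delta)$, $\delta\le1$, we use $\mathfrak h_\beta\le\beta xf+\log F_\beta$ instead. By \eqref{Hle}, \eqref{Coercive} and \eqref{High},
\[
H\lesssim\delta(1+N)+D/\delta+C_\vartheta D^\vartheta .
\]
The choice $\delta=\sqrt{D/(1+N)}$ gives the first inequality.

The expression for $N'$ in \eqref{Mass} vanishes at $f_\beta$. Since $k^*\ge0$, we may replace $f$ by $\min\{f,f_\beta\}$ in its quadratic term. Thus
\[
N'\le C\int x\hat x^6|f-f_\beta|\,dx+C\int\hat x^2(f_\beta-f)_+\,dx .
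\]
The range $x\ge1$ is controlled by \eqref{High}. For $x\le1$ we have $|f-f_\beta|\lesssim F\xi/x$, so the first integral over $(0,1)$ is $O(\sqrt D)$ by Cauchy--Schwarz. Where $f<f_\beta$ and $x\le1$, we have $F\lesssim1/x$. The second integral over $(0,1)$ is therefore bounded by a constant times
\[
\int_0^Dx\,dx+\sqrt D\Big(\int_D^1\frac{dx}x\Big)^{1/2}\le C_\vartheta D^\vartheta .\qedhere
\]
\end{proof}

\subsection{Convergence to equilibrium}

{\bf Step 1: Entropy and mass.} Suppose that $H(t)\lesssim t^{-1+\alpha}$ for $t\ge1$, with $0<\alpha\le1$. This is true for $\alpha=1$. Choose $\vartheta<1/2$ so that $1-\vartheta(2-\alpha)=8\alpha/15$. By Lemma \ref{Lem:H} and H\"older's inequality,
\[
\int_t^{2t}D^\vartheta d\tau\le t^{1-\vartheta}H(t)^\vartheta\lesssim t^{8\alpha/15}.
\]
Proposition \ref{Prop:HD} and a dyadic summation give $N(t)\lesssim t^{8\alpha/15}$. Applying the proposition again,
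\[
tH(2t)\le\int_t^{2t}H\,d\tau\lesssim t^{4\alpha/15}\,t^{8\alpha/15}=t^{4\alpha/5}.
\]
So $\alpha$ can be replaced by $4\alpha/5$. Finitely many iterations give $H\lesssim t^{-1+\ep}$ and $N\lesssim t^\ep$.

{\bf Step 2: The energy norm.} Write $\mathfrak h=\mathfrak h_{\beta_\infty}$. The last formula in \eqref{hbeta} and convexity in $f$ give
\begin{equation}\label{CK}
(f-f_\infty)^2\le8f_\infty F_\infty\mathfrak h\quad\text{if }f\le2f_\infty,\qquad f-f_\infty\le8F_\infty\mathfrak h\quad\text{if }f\ge2f_\infty .
\end{equation}
Since $\int(1+x^2)f_\infty F_\infty\rho\,dx<\infty$, we obtain $\int x|f-f_\infty|\rho=2\int x(f_\infty-f)_+\rho\lesssim\sqrt H$.

{\bf Step 3: The $L^1$ norm for $a>2$.} Let $a'=\min\{a,3\}$ and $0<R\le1$. In the second integral of \eqref{Q12}, the terms containing $f_x$ add up to at most $-2f_x\int_x^\infty k^*(x,z)f_zdz\le0$. By Lemma \ref{Lem:k}, the remaining gain terms give $\int_0^RQ_{12}dx\le CR^2(1+N)^2$.

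If $\min x_i\le R$, then $b\lesssim R^{a'-1}\prod_i\hat x_i^2$. Hence $\int_0^RQ_{22}dx\le CR^{a'-1}(1+N)^3$. Integrating these two bounds in time, and using Step 1 and \eqref{CK},
\[
\int_0^Rf(t)\rho\,dx\le\int_0^Rf_0\rho\,dx+CR^{a'-1}t^{1+3\ep},\qquad\int_R^\infty|f(t)-f_\infty|\rho\,dx\lesssim\sqrt{H(t)}+\frac{H(t)}R .
\]
Take $R=t^{-\zeta}$ with $1/(a'-1)<\zeta<1$, and $\ep$ small. Both right sides tend to zero as $t\to\infty$, and so does $\int_0^Rf_\infty\rho\,dx$. Theorem \ref{Th:Relax} is proved.\qed

\section{Proof of Theorem \ref{Th:Break}}\label{Sec:Break}

Let $0\le a<5/4$, and let $f$ be a strong solution on $[0,T]$ with $T\le1$ and $E\le E_*\le1$. Constants may now depend on $N_0$, but not on $f$, $E$ or $T$. By Proposition \ref{Prop:Mass}, for $E_*$ small we have
\[
N_0/2\le N(t)\le2N_0\qquad\text{on }[0,T].
\]
Fix the exponents
\[
\kappa=5-4a\in(0,5],\qquad\gamma=\frac{5\kappa}8,\qquad q=\frac{9+12a}8,\qquad\delta=\frac\kappa{32}.
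\]
They satisfy
\begin{equation}\label{Exp}
2a<q<3,\qquad1+a-q>-\tfrac34,\qquad4a-2-q=-\gamma,\qquad3a+2-2q=-\tfrac14 .
\end{equation}
For $j\ge0$, let $R_j=2^{-j}$, $I_j=(R_j/2,R_j]$ and $\mu_j=\int_{I_j}f\rho\,dx$. We will bound the time integral of
\begin{equation}\label{P}
P=\sum_{j\ge0}R_j^{-\gamma}\mu_j^2 ,
\end{equation}
a quantity that is large when the energy is small. A convex test function controls pairs of well separated energies, but gives nothing when $f$ is close to a Dirac mass. A weighted integral of $\log(1+f)$ increases precisely in that case. The proof has four parts.

\medskip
{\bf Part 1: Properties of $P$.} Restricting $\iiint bf_1f_2f_3$ to $x_3<x_1<x_2$ in the same $I_j$, Lemma \ref{Lem:b} and Definition \ref{Def} show that $\sum_jR_j^{-\kappa}\mu_j^3\in L^1(0,T)$. Since $\gamma<2\kappa/3$, we have $P\lesssim(\sum_jR_j^{-\kappa}\mu_j^3)^{2/3}$. Thus $\int_0^TP\,dt<\infty$.

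For $0\le s<\gamma/2$ and $0<L\le1$, Cauchy--Schwarz gives
\begin{equation}\label{Low}
\int_0^Lx^{-s}f\rho\,dx\lesssim L^{\gamma/2-s}\sqrt P .
\end{equation}
Splitting at $L=(1+P)^{-1/\gamma}$, we get $M_s:=\int_0^1x^{-s}f\rho\,dx\lesssim(1+P)^{s/\gamma}$. Put $n=\int_0^\infty x\chi f\,dx$. Since $1-a\le\kappa/5$, we have $n\lesssim M_{\kappa/5}+E$. Both $\kappa/5$ and $\kappa/4+\delta$ are smaller than $\gamma/2$, and therefore
\begin{equation}\label{Sub}
1+n^3+M_{\kappa/4+\delta}\lesssim(1+P)^{24/25}.
\end{equation}
We also note that $r\le x$ implies
\begin{equation}\label{Quad2}
\int b\,dx_3\lesssim x_1\chi_1\,x_2\chi_2 .
\end{equation}

\medskip
{\bf Part 2: Separated energies.} For $y<z$, let $\Theta(y,z)=y\chi_y\,z\hat z^{3a-q}$.

\begin{lemma}\label{Lem:Convex}
For $0<\ep\le1/2$,
\[
\int_0^T\!\!\iint_{y<(1-\ep)z,\ z\le1}\Theta\,f_yf_z\,dydzdt\le C_\ep\Big(1+\int_0^T(1+P)^{24/25}dt\Big).
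\]
\end{lemma}

\begin{proof}
The function $\vp=-(x/(1+x))^\delta$ is bounded and convex, and $\vp''\gtrsim x^{\delta-2}$ on $(0,2]$. Use it as a test function. The contribution of $C_{12}$ is $O(1)$, by Proposition \ref{Prop:Mass}. That of the quadratic part of $C_{22}$ is $O(n^2)$, by \eqref{Quad2}. Since $\Gamma_0\ge0$ and $0\le\Gamma_1\le2$, the last part of \eqref{bpm} gives
\[
G_\vp\ge b_+\Gamma_2-C\,x\chi_x\,y\chi_y\,z\chi_z .
\]
As $|\int\vp f\rho|\le2N_0$, it follows that
\begin{equation}\label{Diss}
\int_0^T\mathcal D\,dt\lesssim1+\int_0^Tn^3dt,\qquad\mathcal D:=\iiint_{x<y<z}b_+\Gamma_2\,f_xf_yf_z .
\end{equation}
Let $\mu_j(y)$ be the mass in $I_j\cap\{z:(1-\ep)z>y\}$. In $\mathcal D$, rename the smallest variable $y$, and keep only the triples whose two larger variables lie in one of these sets. There $b_+\gtrsim y\chi_yR_j^{3a}$ and $\Gamma_2\gtrsim\ep^2R_j^\delta$. Hence
\[
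\mathcal D\gtrsim\ep^2\int_0^1y\chi_yf_y\sum_jR_j^{3a-4+\delta}\mu_j(y)^2\,dy .
\]
The double integral in the lemma is at most $C\int_0^1y\chi_yf_y\sum_{R_j>y}R_j^{3a-1-q}\mu_j(y)\,dy$. By \eqref{Exp},
\[
R_j^{3a-1-q}\mu_j(y)\le R_j^{3a-4+\delta}\mu_j(y)^2+R_j^{-1/4-\delta}.
\]
Since $y\chi_y\sum_{R_j>y}R_j^{-1/4-\delta}\lesssim y^{-\kappa/4-\delta}\rho_y$, the double integral is at most $C\ep^{-2}\mathcal D+CM_{\kappa/4+\delta}$. We conclude by \eqref{Diss} and \eqref{Sub}.
\end{proof}

{\bf Part 3: Nearby energies.}

\begin{lemma}\label{Lem:Log}
We have
\[
\int_0^TP\,dt\lesssim1+\int_0^T\Big[n^2+\iint_{y<z}\Big(\frac{z-y}z\Big)^{1/4}\Theta\,f_yf_z\,dydz\Big]dt .
\]
\end{lemma}

\begin{proof}
Let $W=\min\{x^{-q},\ell\}$ with $\ell\ge1$, and write again $F=1+f$, $\eta=f/F$. All constants below are independent of $\ell$. For $x\le1$ we have $\log F\le q\log(1/x)+x^qf$. Since $q<3$, this gives $0\le\int W\rho\log F\,dx\le C$. As $W/F$ is bounded, the chain rule applies:
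\begin{equation}\label{Chain}
\frac d{dt}\int W\rho\log F\,dx=\int\frac WF\,(Q_{12}+Q_{22})\,dx .
\end{equation}
By \eqref{Q12} and Lemma \ref{Lem:k}, $Q_{12}\ge-C\hat x^2(x+N)f$. Using $\eta\le1$ for $x\le1$ and $\eta\le f$ for $x\ge1$, we get $\int WQ_{12}/F\,dx\ge-C$.

{\bf Step 1: Reduction to a quadratic form.} The bracket in \eqref{Q22}, divided by $F_1$, equals
\[
f_3f_4-\eta_1f_2+\frac{f_2(f_3f_4-f_1f_3-f_1f_4)}{F_1}.
\]
By \eqref{Quad2} and \eqref{Exp}, $\iiint bW_1\eta_1f_2\lesssim n(1+n)$. The last fraction is symmetric under $3\leftrightarrow4$. Its integral is therefore twice the integral over
\[
\Omega=\{|x_2-x_3|<|x_2-x_4|\}.
\]
There we bound it from below by $f_2f_3(F_4/F_1-1)-f_2f_4$. The map $(x_1,x_2,x_3,x_4)\mapsto(x_4,x_3,x_2,x_1)$ preserves $\Omega$, $b$ and the measure. Moreover,
\[
W_1\Big(\frac{F_4}{F_1}-1\Big)+W_4\Big(\frac{F_1}{F_4}-1\Big)\ge-\big(\sqrt{W_1}-\sqrt{W_4}\big)^2 .
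\]
Thus $\int WQ_{22}/F\,dx+Cn(1+n)$ is at least
\[
\iiint bW_1f_3f_4-2\iiint_\Omega bW_1f_2f_4-\iiint_\Omega b\,\big(\sqrt{W_1}-\sqrt{W_4}\big)^2f_2f_3 .
\]
The first of these integrals is finite. In each of them, let $y<z$ be the two arguments of $f$, and set
\[
d=z-y,\quad J=\{x>0:|x-y|<d\},\quad b^{\rm in}=b(x,y+z-x;y,z),\quad b^{\rm out}=b(x,z;y,x+d).
\]
In the second and third integrals, the other two energies have the form $x$ and $x+d$, and the kernel is $b^{\rm out}$. The condition defining $\Omega$ becomes $x\in J$ in the second, and $x\in J^c=(0,\infty)\setminus J$ in the third, up to null sets. The whole expression equals $2\iint_{y<z}(\mathcal K_0+\mathcal K_1-\mathcal K_2-\mathcal K_3)f_yf_z$, where
\begin{align*}
\mathcal K_0&=\int_{J^c}b^{\rm in}W_x\,dx,&\mathcal K_1&=\int_J(b^{\rm in}-b^{\rm out})W_x\,dx,\\
\mathcal K_2&=\int_Jb^{\rm out}W_{x+d}\,dx,&\mathcal K_3&=\int_{J^c}b^{\rm out}\big(\sqrt{W_x}-\sqrt{W_{x+d}}\big)^2dx .
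\end{align*}

{\bf Step 2: Estimating $\mathcal K_0$.} Let $y,z\in I_j$ and $R_j^{-q}\le\ell$. On $(z,z+y/2)\subset J^c$, all four energies in $b^{\rm in}$ are comparable to $R_j$. So $\mathcal K_0\gtrsim R_j^{2+4a-q}$, and by \eqref{Exp}
\[
\iint_{y<z}\mathcal K_0f_yf_z\gtrsim\sum_{R_j^{-q}\le\ell}R_j^{-\gamma}\mu_j^2 .
\]

{\bf Step 3: Estimating $\mathcal K_1$ and $\mathcal K_2$.} We have $J\subset(0,z)$ and $|J|\le2d$. For $x<y$, $(b^{\rm in},b^{\rm out})$ is the pair $(b_+,b_-)$ of the triple $x<y<z$. For $y<x<z$, it is the pair $(b_-,b_+)$ of the triple $y<x<z$. In both cases \eqref{bpm} gives
\[
|b^{\rm in}-b^{\rm out}|\lesssim y\chi_y\,\hat x^{1+a}\hat z^{2a-1},
\]
where we used $x\hat y\le y\hat x$ for $x<y$. Next, $\int_J\hat x^{1+a-q}dx\lesssim d\,\hat z^{1+a-q}$. For $d\le z/4$ this holds because $J\subset(z/2,z)$, and for $d>z/4$ because $1+a-q>-1$. Hence $|\mathcal K_1|\lesssim(d/z)\Theta$.

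On $J$ we also have $z/2\le\max\{y,d\}<x+d<2z$. So $b^{\rm out}W_{x+d}\lesssim y\chi_y\hat z^{3a-q}$, and $\mathcal K_2\lesssim(d/z)\Theta$.

{\bf Step 4: Estimating $\mathcal K_3$.} We use $(\sqrt{W_x}-\sqrt{W_{x+d}})^2\lesssim x^{-q}\min\{1,d/x\}^2$. For $x\ge z$ we have $b^{\rm out}\lesssim y\chi_y\hat z^{3a}(x/z)^{2a}$. Since $q>2a$, this range contributes at most $C(d/z)^2\Theta$.

The range $0<x\le y-d$ is empty unless $y>z/2$. In that case $b^{\rm out}\lesssim x\chi_x\chi_y\hat z^{2a}\lesssim y\chi_y\hat x^{1+a}\hat z^{2a-1}$. Since $1+a-q>-3/4$, this range contributes at most
\[
Cy\chi_y\hat z^{2a-1}\int_0^z\hat x^{1+a-q}(d/x)^{1/4}dx\lesssim(d/z)^{1/4}\Theta .
\]

We insert these estimates in \eqref{Chain}, integrate in time and let $\ell\to\infty$. The lemma follows.
\end{proof}

{\bf Part 4: Conclusion.} Split the double integral of Lemma \ref{Lem:Log} into three regions. The region $z>1$ contributes at most $Cn^2$. The region $(1-\ep)z\le y<z\le1$ contributes at most
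\[
C\ep^{1/4}\sum_jR_j^{-\gamma}\mu_j(\mu_j+\mu_{j+1})\le C\ep^{1/4}P .
\]
The remaining region is covered by Lemma \ref{Lem:Convex}. With \eqref{Sub}, we obtain
\[
\int_0^TP\,dt\le C\ep^{1/4}\int_0^TP\,dt+C_\ep\Big(1+\int_0^T(1+P)^{24/25}dt\Big).
\]
The left side is finite by Part 1, and $T\le1$. Fixing $\ep$ small and using Young's inequality, we find
\begin{equation}\label{Final}
\int_0^TP\,dt\le C .
\end{equation}

On the other hand, let $L=4E/N_0$, which is at most $1$ if $E_*$ is small. The mass in $\{x>L\}$ is at most $E/L=N_0/4$. So the mass in $(0,L]$ is at least $N_0/4$ at all times. By \eqref{Low} with $s=0$, $P\gtrsim E^{-\gamma}$ on $[0,T]$. Together with \eqref{Final}, this gives $T\le CE^\gamma$. Finally, choose $E_*$ so that $CE_*^\gamma<1$. Then no strong solution exists on $[0,1]$, so the restriction $T\le1$ loses nothing. Theorem \ref{Th:Break} is proved.\qed

\begin{thebibliography}{99}

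\bibitem{AGT} R.~Alonso, I.~M. Gamba and M.-B. Tran. The Cauchy problem and BEC stability for the quantum Boltzmann-Condensation system for bosons at very low temperature. arXiv:1609.07467.

\bibitem{AN} L.~Arkeryd and A.~Nouri. Bose condensates in interaction with excitations: a kinetic model. {\em Comm. Math. Phys.}, 310:765--788, 2012.

\bibitem{Cai} S.~Cai. On the spatially homogeneous Boltzmann equation for Bose-Einstein particles with balanced potentials. arXiv:2101.00144.

\bibitem{CL19} S.~Cai and X.~Lu. The spatially homogeneous Boltzmann equation for Bose-Einstein particles: rate of strong convergence to equilibrium. arXiv:1808.04038.

\bibitem{CL25} S.~Cai and X.~Lu. Convergence and non-convergence to Bose-Einstein condensation. arXiv:2501.10073.

\bibitem{CT} G.~Craciun and M.-B. Tran. A reaction network approach to the convergence to equilibrium of quantum Boltzmann equations for Bose gases. arXiv:1608.05438.

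\bibitem{E} U.~Eckern. Relaxation processes in a condensed Bose gas. {\em J. Low Temp. Phys.}, 54:333--359, 1984.

\bibitem{Es} M.~Escobedo. On the linearized system of equations for the condensate-normal fluid interaction at very low temperature. arXiv:2112.13788.

\bibitem{ET} M.~Escobedo and M.-B. Tran. Convergence to equilibrium of a linearized quantum Boltzmann equation for bosons at very low temperature. {\em Kinet. Relat. Models}, 8:493--531, 2015.

\bibitem{EV} M.~Escobedo and J.~J.~L. Vel\'azquez. Finite time blow-up and condensation for the bosonic Nordheim equation. {\em Invent. Math.}, 200:761--847, 2015.

\bibitem{KD} T.~R. Kirkpatrick and J.~R. Dorfman. Transport in a dilute but condensed nonideal Bose gas: kinetic equations. {\em J. Low Temp. Phys.}, 58:301--331, 1985.

\bibitem{Lu00} X.~Lu. A modified Boltzmann equation for Bose-Einstein particles: isotropic solutions and long-time behavior. {\em J. Stat. Phys.}, 98:1335--1394, 2000.

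\bibitem{Lu13} X.~Lu. The Boltzmann equation for Bose-Einstein particles: condensation in finite time. {\em J. Stat. Phys.}, 150:1138--1176, 2013.

\bibitem{LL1} S.~Luo and J.-G. Liu. Bose--Einstein condensation without an initial low-energy concentration assumption. arXiv:2609.01436.

\bibitem{LL2} S.~Luo and J.-G. Liu. Condensation and non-condensation in the quasilinear 4-wave kinetic equation. arXiv:2610.25207.

\bibitem{MW} S.~Mischler and B.~Wennberg. On the spatially homogeneous Boltzmann equation. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16:467--501, 1999.

\bibitem{NT} T.~T. Nguyen and M.-B. Tran. Uniform in time lower bound for solutions to a quantum Boltzmann equation of bosons. arXiv:1605.07890.

\bibitem{ST} A.~Soffer and M.-B. Tran. On the dynamics of finite temperature trapped Bose gases. {\em Adv. Math.}, 325:533--607, 2018. arXiv:1609.07686.

\bibitem{StT1} G.~Staffilani and M.-B. Tran. Condensation and non-condensation times for 4-wave kinetic equations. arXiv:2407.18533.

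\bibitem{StT2} G.~Staffilani and M.-B. Tran. Evolution of finite temperature Bose-Einstein condensates: some rigorous studies on condensate growth. arXiv:2512.19525.

\bibitem{StT3} G.~Staffilani and M.-B. Tran. Finite time energy cascade for mixed 3- and 4-wave kinetic equations. arXiv:2512.19531.

\bibitem{W} B.~Wennberg. Entropy dissipation and moment production for the Boltzmann equation. {\em J. Stat. Phys.}, 86:1053--1066, 1997.

\bibitem{ZNG} E.~Zaremba, T.~Nikuni and A.~Griffin. Dynamics of trapped Bose gases at finite temperatures. {\em J. Low Temp. Phys.}, 116:277--345, 1999.

\end{thebibliography}
\end{document}
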